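# A short proof of Quast's pinching theorem for extrinsically homogeneous submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quast proved that a closed submanifold of Euclidean space with an almost canonical connection can be immersed as an extrinsically homogeneous submanifold. We give a short proof that uses no convergence theorem for manifolds, immersions or connections. It rests on one polynomial ordinary differential equation and one convergent sequence of points in a finite-dimensional vector space.

## 1. Introduction

### The theorem

Let $f:M^n\to\mathbb R^m$ be a smooth immersion of a closed connected manifold. Give $M$ the induced metric, and identify $T_pM$ with its image in $\mathbb R^m$. Let $\alpha$ be the second fundamental form. Let $g_0$ and $\partial$ be the standard metric and derivative on $M\times\mathbb R^m=TM\oplus\nu M$.

For a connection $\tilde\nabla=\partial-\Gamma$ on this bundle and tangent fields $X,Y$, consider the tensors

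$$
\begin{aligned}
(\tilde\nabla_Xg_0)(\xi,\eta)&=\langle(\Gamma_X+\Gamma_X^*)\xi,\eta\rangle,\\
\tilde\alpha(X,Y)&=(\tilde\nabla_XY)^\perp,\\
(\tilde\nabla_X\Gamma)_Y&=\partial_X(\Gamma_Y)-[\Gamma_X,\Gamma_Y]-\Gamma_{(\tilde\nabla_XY)^\top}.
\end{aligned}\tag{1}
$$

Here $*$ denotes the transpose, and $\top,\perp$ denote tangent and normal parts. The norm of a multilinear map is its supremum on unit vectors. Other usual norms only change constants by factors depending on $m$.

Following [Q1], let $\mathcal M(\Lambda,d,n,m,\varepsilon)$ be the class of triples $(M,f,\tilde\nabla)$ with $\operatorname{diam}M\le d$ and, at every point,

$$
|\alpha|,\ |\Gamma|\le\Lambda,\qquad |\tilde\nabla g_0|,\ |\tilde\alpha|,\ |\tilde\nabla\Gamma|\le\varepsilon .
$$

Let $E$ be the isometry group of $\mathbb R^m$. A submanifold is *extrinsically homogeneous* if it is an orbit of a subgroup of $E$.

**Theorem.** *Given $\Lambda,d>0$, dimensions $n,m$, and $0<\delta<1$, there is $\varepsilon>0$ with the following property. For every $(M,f,\tilde\nabla)\in\mathcal M(\Lambda,d,n,m,\varepsilon)$ there is a smooth immersion $h:M\to\mathbb R^m$ that is a finite covering of an orbit of a compact subgroup of $E$, and that satisfies*

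$$|h-f|+|Dh-Df|<\delta\quad\text{on }M.$$

Taking $\delta=1/2$ gives Quast's theorem in full, with $\varepsilon$ depending only on $\Lambda,d,n,m$.

### Previous work

Olmos [O] and Eschenburg [E] characterized extrinsically homogeneous submanifolds by the existence of a connection for which the tensors (1) vanish. Quast announced the pinching theorem in [Q1] and proved it in the sixteen-page paper [Q2], adapting Katsuda's method for abstract manifolds [K]. I know of no other proof.

As outlined in [Q1], that proof takes a sequence of counterexamples and proceeds as follows.

1. It excludes collapse by the injectivity radius and volume bounds of [Q3].
2. It constructs a limit manifold and a $C^1$ limit immersion, using Gromov's convergence theorem and Hölder embeddings.
3. It constructs a continuous limit connection by Arzelà–Ascoli.
4. That connection is too rough to be recognized directly as canonical, so a further limit process builds the isometries from parallel transport.

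The compactness theorems for immersions of Breuning [B] and Cooper [C] offer another route to the first two steps, but do not address the last two.

### What is new

The contribution is the proof, which needs none of these four steps. We record position, tangent space and $\Gamma$ in a single map $F$ from $M$ to a fixed vector space $V$. We then construct, independently of $M$, compact sets $S(z)\subset V$ such that $F(M)$ is within $O(\varepsilon)$ of $S(F(p))$ for *every* $p\in M$.

As $\varepsilon\to0$, this produces a set $K$ with $S(z)=K$ for every $z\in K$. Such a set is an orbit for formal reasons. In particular it is smooth, so no question of regularity arises.

The proof uses only textbook facts: basic ODE theory including Gronwall's inequality, Hopf–Rinow, the tubular neighbourhood theorem, the fact that Lipschitz maps do not raise Hausdorff dimension, and the fact that orbits of compact subgroups of $E$ are embedded submanifolds. It uses no result from the references, not even the Olmos–Eschenburg theorem.

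The idea that parallelism forces geodesics to obey a fixed ODE is due to Strübing [S] and was developed in [E]. As in [K, Q1], we argue by contradiction, so $\varepsilon$ is not explicit.

## 2. A model for the exponential map

Let $V$ be the vector space of triples $z=(x,P,A)$, where $x\in\mathbb R^m$, $P$ is a symmetric $m\times m$ matrix, and $A:v\mapsto A_v$ is a linear map from $\mathbb R^m$ to the $m\times m$ matrices. Write $\operatorname{pr}(z)=x$. An isometry $g(y)=Qy+b$ acts on $V$ by

$$
gz=\big(g(x),\,QPQ^{-1},\,Q\cdot A\big),\qquad (Q\cdot A)_v=QA_{Q^{-1}v}Q^{-1}.
$$

Consider the following polynomial ODE for $(z,u)\in V\times\mathbb R^m$. In it, $B$ abbreviates the skew matrix $\frac12(A_u-A_u^*)$, and $v$ ranges over constant vectors.

$$
x'=u,\qquad P'=[B,P],\qquad A_v'=[B,A_v]-A_{Bv},\qquad u'=(B-PBP)u. \tag{2}
$$

**Lemma 1.** *Along every solution of (2), the norms $|P|,|A|,|u|$ are constant and $z(t)$ stays in the $E$-orbit of $z(0)$. Solutions exist for all time.*

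*Proof.* Given a solution, solve the linear equation $Q'=BQ$ with $Q(0)=I$. Since $B$ is skew, $Q(t)$ is orthogonal.

With $B(t)$ regarded as given, the second and third equations in (2) are linear, and $QP(0)Q^{-1}$ and $Q\cdot A(0)$ solve them. By uniqueness these equal $P$ and $A$. Hence $|P|$ and $|A|$ are constant, and $z(t)=g_tz(0)$ for the isometry

$$g_t(y)=Q(t)(y-x(0))+x(t).$$

Since $B-PBP$ is skew, $|x'|=|u|$ is constant too. So no solution blows up in finite time. ∎

Let $\operatorname{Exp}(z,u)\in V$ be the $V$-component, at time $1$, of the solution with initial value $(z,u)$. This defines a smooth map $V\times\mathbb R^m\to V$.

If $(z(t),u(t))$ solves (2), then so do $(gz(t),Qu(t))$, for $g\in E$ with linear part $Q$, and $(z(st),s\,u(st))$, for $s\in\mathbb R$. Indeed, these substitutions replace $B(t)$ by $QB(t)Q^{-1}$ and by $sB(st)$. Therefore

$$
\operatorname{Exp}(gz,Qu)=g\operatorname{Exp}(z,u),\qquad
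\operatorname{Exp}(z,0)=z,\qquad
\frac{\partial}{\partial s}\Big|_{s=0}\operatorname{pr}\operatorname{Exp}(z,su)=u. \tag{3}
$$

For $z=(x,P,A)\in V$, define the compact set

$$
S(z)=\{\operatorname{Exp}(z,Pv):v\in\mathbb R^m,\ |v|\le d\}.
$$

Since $\operatorname{Exp}$ is uniformly continuous on compact sets, $S(z)$ depends continuously on $z$ in the Hausdorff distance $\operatorname{dist}_H$. By Lemma 1 and (3),

$$
z\in S(z)\subset Ez,\qquad S(gz)=gS(z)\quad(g\in E). \tag{4}
$$

## 3. Geodesics almost follow the model

Given $(M,f,\tilde\nabla)$, define $F=(f,P,A):M\to V$ by

$$
P(p)=\text{the orthogonal projection onto }T_pM,\qquad A(p)_v=\Gamma_{P(p)v}.
$$

**Lemma 2.** *There is $C=C(\Lambda,d,m)$ such that, for every triple in $\mathcal M(\Lambda,d,n,m,\varepsilon)$ and every $p\in M$,*

$$\operatorname{dist}_H\big(F(M),\,S(F(p))\big)\le C\varepsilon .$$

*Proof.* Let $c:[0,1]\to M$ be a geodesic from $p$ of speed at most $d$. Write $F\circ c=(x,P,A)$ and $u=x'$, and define $B$ as in (2). Then

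$$
|P|\le1,\qquad |A|\le\Lambda,\qquad |u|\le d. \tag{5}
$$

We check that $(x,P,A,u)$ satisfies (2) up to errors $O(\varepsilon)$, with implied constants depending only on $\Lambda,d,m$. Since $A_u=\Gamma_u$, the first line of (1) gives $\Gamma_u=B+O(\varepsilon)$.

*The equation for $P$.* Fix a unit vector $v\in\mathbb R^m$. The tangent field $Y=Pv$ along $c$ satisfies

$$
\tilde\nabla_uY=P'v-BPv+O(\varepsilon). \tag{6}
$$

The normal part of the left side is $\tilde\alpha(u,Y)=O(\varepsilon)$. Differentiating $P^2=P$ gives $P'=P'P+PP'$. Hence

$$
P'P=(I-P)P'=(I-P)BP+O(\varepsilon). \tag{7}
$$

Adding (7) to its transpose gives

$$
P'=(I-P)BP-PB(I-P)+O(\varepsilon)=[B,P]+O(\varepsilon). \tag{8}
$$

*The equation for $u$.* We have $u=Pu$, and $Pu'=0$ because $c$ is a geodesic. So by (7),

$$
u'=P'u=P'Pu=(B-PBP)u+O(\varepsilon).
$$

*The equation for $A$.* By (6) and (8), $\tilde\nabla_uY=-PBv+O(\varepsilon)$. Since $\Gamma_Y=A_v$, the last line of (1) gives

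$$
A_v'=[\Gamma_u,A_v]+\Gamma_{(\tilde\nabla_uY)^\top}+(\tilde\nabla_u\Gamma)_Y
=[B,A_v]-A_{Bv}+O(\varepsilon).
$$

Now compare this curve with the exact solution of (2) that has the same initial value. By Lemma 1, both stay in the convex set defined by (5). The right side of (2) is polynomial and independent of $x$, so on this set it has a Lipschitz constant depending only on $\Lambda,d,m$. Gronwall's inequality gives

$$
\big|F(\exp_pw)-\operatorname{Exp}(F(p),w)\big|\le C\varepsilon
\qquad(w\in T_pM,\ |w|\le d).
$$

As $w$ ranges over this ball, $\operatorname{Exp}(F(p),w)$ ranges over $S(F(p))$. By Hopf–Rinow and the diameter bound, $\exp_pw$ ranges over all of $M$. ∎

## 4. Proof of the theorem

Suppose the theorem fails for some $\Lambda,d,n,m,\delta$. Choose counterexamples

$$(M_i,f_i,\tilde\nabla_i)\in\mathcal M(\Lambda,d,n,m,1/i),$$

with associated maps $F_i$, and choose points $p_i\in M_i$. After translations, $f_i(p_i)=0$. The points $F_i(p_i)$ are then bounded in $V$, so we may assume that they converge to a point $z_0$. Put

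$$K=S(z_0),\qquad N=\operatorname{pr}(K).$$

By Lemma 2 and the continuity of $S$, the sets $F_i(M_i)$ converge to $K$ in the Hausdorff distance.

**Step 1. $N$ is an orbit of a compact group.** Every $z\in K$ is a limit of points $F_i(q_i)$ with $q_i\in M_i$. Lemma 2, applied at $q_i$, shows that $F_i(M_i)$ also converges to $S(z)$. Hence

$$
S(z)=K\qquad\text{for every }z\in K. \tag{9}
$$

By (4), each $z\in K$ equals $gz_0$ for some $g\in E$, and then

$$gK=gS(z_0)=S(z)=K.$$

So the group $G=\{g\in E:gK=K\}$ acts transitively on $K$, and therefore on $N$. It is closed because $K$ is compact, and bounded because it preserves the nonempty compact set $N$. Thus $G$ is compact, and its orbit $N$ is a smooth embedded submanifold of $\mathbb R^m$.

**Step 2. $N$ is connected and $n$-dimensional, and $T_xN=\operatorname{im}P$ for all $z=(x,P,A)\in K$.** The matrix $P$ is a limit of orthogonal projections of rank $n$, so it is one too. By (9), the smooth map

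$$
u\longmapsto\operatorname{pr}\operatorname{Exp}(z,u)
$$

takes the closed $n$-dimensional ball $\{u\in\operatorname{im}P:|u|\le d\}$ onto $N$. So $N$ is connected. The map is Lipschitz on this ball, so $\dim N\le n$.

By (3), the map sends $0$ to $x$, and its differential at $0$ is the inclusion of $\operatorname{im}P$ in $\mathbb R^m$. Hence $\operatorname{im}P\subset T_xN$, and equality follows by dimension.

**Step 3. Projection onto $N$.** Let $\pi:U\to N$ be the smooth retraction of an open tubular neighbourhood of $N$. On $\operatorname{pr}^{-1}(U)$, define the continuous function

$$
\varphi(x,P,A)=|\pi(x)-x|+|(D\pi_x-I)P|.
$$

It vanishes on $K$ by Step 2. So $\{\varphi<\delta\}$ is an open neighbourhood of the compact set $K$, and it contains $F_i(M_i)$ for large $i$. For such $i$, the smooth map $h=\pi\circ f_i:M_i\to N$ is defined, and

$$
|h-f_i|+|Dh-Df_i|=\varphi\circ F_i<\delta .
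$$

Since $Df_i$ is isometric and $\delta<1$, the differential $Dh$ is injective. Thus $h$ is a local diffeomorphism from a closed $n$-manifold to the connected $n$-manifold $N$. It is therefore a finite covering of the orbit $N$. This contradicts the choice of $(M_i,f_i,\tilde\nabla_i)$. ∎

## 5. Remarks

These remarks are not needed for the proof.

**Equivariance.** The identity component of $G$ is transitive on the connected manifold $N$. The action of its universal covering group lifts through the covering $h$ to $M$. The lifted action has open orbits, so it is transitive. Thus $h$ is an equivariant immersion of a homogeneous space.

**The exact case.** If $\varepsilon=0$, Lemma 2 says that $K=F(M)$ satisfies (9). Step 1 then shows that $f(M)$ itself is an orbit. This recovers, for compact $M$, the implication of [O, E] from a canonical connection to homogeneity.

**The symmetric case.** The pinching theorem for extrinsically symmetric submanifolds [Q3] follows as well. Suppose that $\operatorname{diam}M\le d$, $|\alpha|\le\Lambda$ and $|\nabla\alpha|\le\varepsilon$. Take $\tilde\nabla=\nabla\oplus\nabla^\perp$, the sum of the Levi-Civita and normal connections. Then

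$$\tilde\nabla g_0=0,\qquad \tilde\alpha=0,\qquad |\Gamma|=|\alpha|,\qquad |\tilde\nabla\Gamma|=|\nabla\alpha|,$$

so Section 4 applies to sequences of such immersions with $\varepsilon\to0$.

Each $\Gamma_X$ now maps tangent vectors to normal vectors and conversely. Hence every $z=(x,P,A)\in F_i(M_i)$ is fixed by the reflection $\sigma_z(y)=y-2P(y-x)$. By continuity the same holds for every $z\in K$, and (4) and (9) give $\sigma_zK=S(\sigma_zz)=K$. By Step 2, $\sigma_z$ is the reflection in the affine normal space of $N$ at $x$. So $N$ is extrinsically symmetric.
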